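\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\orconn}{\ensuremath{k}\textsc{-OrConn}}
\newcommand{\AND}{\textsc{and}}
\newcommand{\OR}{\textsc{or}}

\newtheorem{theorem}{Theorem}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{$k$-Arc-connected Orientation\\ Reconfiguration is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of a graph is $k$-arc-connected if it remains strongly connected
when any $k-1$ arcs are deleted. We consider the following question: Can one
such orientation be turned into another by reversing one arc at a time, without
ever losing $k$-arc-connectivity? Ito et al.\ posed this problem and solved it in
polynomial time for $k=1$. We prove that it is PSPACE-complete for every
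$k\geq 2$, even on planar $(2k+1)$-regular multigraphs. In highly edge-connected
graphs a transformation always exists, but its minimum length is NP-hard to
approximate within $n^{1-\varepsilon}$. For $k\geq 3$ the same is true of the
number of reversals needed to raise the arc-connectivity from $k$ to $k+1$
without lowering it on the way. For smaller $k$, each of these problems is known
to be tractable.
\end{abstract}

\section{Introduction}

Many combinatorial problems come with a natural notion of a small change to a
solution. The associated reconfiguration problem is to decide whether two given
solutions are linked by a chain of such changes. When solutions can be found by
augmenting paths, one may hope to decide this by splitting the difference of the
two solutions into paths and cycles. This works for matchings~\cite{Ito:11} and,
more generally, for degree-constrained subgraphs~\cite{Muhlenthaler:15}. An
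efficient algorithm for finding solutions is no guarantee, however. The
reconfiguration of shortest paths is PSPACE-complete~\cite{Bonsma:13}, and that
of common bases of two matroids requires exponentially many oracle
queries~\cite{Kobayashi:23}.

This paper is about $k$-arc-connected orientations. By a theorem of
Nash-Williams~\cite{NashWilliams:60}, a graph has such an orientation if and only
if it is $2k$-edge-connected. A cheapest one can be computed in polynomial
time~\cite{Frank:82a}, and Frank~\cite{Frank:82b} showed that any two are linked
by reversals of directed paths and cycles that preserve $k$-arc-connectivity.
Ito et al.~\cite{Ito:23} asked what happens if only a single arc may be reversed,
or \emph{flipped}, in each step. They call the following problem \emph{Local
Reachability}.

\begin{definition}{(\orconn)}
\mbox{}\newline
\emph{INSTANCE:} A graph $G$ and two $k$-arc-connected orientations $D$, $D'$ of $G$.
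\newline
\emph{QUESTION:} Does some sequence of flips lead from $D$ to $D'$ through
$k$-arc-connected orientations only?
\end{definition}

We determine its complexity in all cases that were left open.

\begin{mainthm}
  \orconn{} is PSPACE-complete for every fixed $k\geq 2$.
\end{mainthm}

For $k=1$, Ito et al.~\cite{Ito:23} proved that the answer is positive if and only
if $D$ and $D'$ agree on all cuts with two edges, and that a shortest sequence
can be found in polynomial time. This extends results of Greene and
Zaslavsky~\cite{Greene:83} and of Fukuda, Prodon and Sakuma~\cite{Fukuda:01}. Ito
et al.\ also gave an example in which the analogous criterion fails for $k=2$.
By Theorem~\ref{thm:pspace}, no polynomial-time criterion can replace it unless
P${}={}$PSPACE. Their companion question, \emph{Global Reachability}, asks for
which graphs all instances are positive. They showed that
$(2k+2)$-edge-connectivity suffices, with sequences of polynomial length, and it
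was proved very recently that $(2k+1)$-edge-connectivity is the exact
condition~\cite{Threshold:26}. Thus \orconn{} is trivial if $G$ has no cut with
$2k$ edges, and we show that it is PSPACE-complete as soon as such cuts are
allowed.

Our construction has further consequences. With bounds on the in-degrees the
problem is hard already for $k=1$ (Theorem~\ref{thm:bounds}). For $k\geq2$, the
length of a shortest sequence is hard to approximate however large the
edge-connectivity is (Theorem~\ref{thm:approx}). The latter theorem also
concerns the main result of~\cite{Ito:23}: every orientation of a
$2\ell$-edge-connected graph can be made $\ell$-arc-connected by polynomially
many flips, none of which lowers the arc-connectivity. Hoppenot and
Szigeti~\cite{Hoppenot:24} proved that if reversing an arc set $F$ makes $D$
$\ell$-arc-connected, and the arc-connectivity of $D$ is less than $\ell$ and at
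most $\lfloor(\ell+1)/2\rfloor$, then some arc of $F$ can be flipped without
lowering it. For $\ell\leq3$ a shortest sequence therefore comes from a smallest
such $F$, which can be computed in polynomial time~\cite{Frank:82a}. We show that
for every $\ell\geq4$ its length is NP-hard even to approximate.

The proofs start from M\"uhlenthaler's analysis of alternating
trails~\cite{Muhlenthaler:15}. There, a vertex that is tight for both of its
degree bounds fixes its edges. Other trails are split recursively, in an order
that is dictated by the tight vertices. A trail that cannot be reconfigured
internally is unblocked by an external trail, which is restored afterwards. We
carry this over from vertices to cuts, and find that the splitting step has
exactly one new obstruction: two nested cuts that are tight in opposite
directions. Such a pair can be unblocked from outside, and this lets one path
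control the reversal of another. In this way we simulate the constraint logic of
Hearn and Demaine~\cite{Hearn:05}.

\section{Notation}

Graphs may have parallel edges but no loops. For a set $X$ of vertices of a
digraph, $\rho(X)$ and $\delta(X)$ are the numbers of arcs that enter and leave
$X$. The digraph is \emph{$k$-arc-connected} if $\rho(X)\geq k$ for each non-empty
proper subset $X$ of its vertex set $V$. Equivalently, for any one vertex $r$,
both $\rho(X)$ and $\delta(X)$ are at least $k$ for all non-empty
$X\subseteq V-r$. Contracting a set of vertices preserves $k$-arc-connectivity.
We call $X$ \emph{in-tight} if $\rho(X)=k$ and \emph{out-tight} if $\delta(X)=k$.
The number of arcs between disjoint sets $X$ and $Y$, in either direction, is
$d(X,Y)$. We write $D\oplus F$ for the result of reversing the arcs $F$ in $D$. A
\emph{flip sequence} is a sequence of $k$-arc-connected orientations in which
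consecutive members differ in one arc. Its \emph{length} is the number of flips.

\section{$k$-Arc-connected Orientation Reconfiguration}

The plan is as follows. We first identify the obstructions to reversing a path
arc by arc, and we show that they can be prescribed locally, as rules at the
nodes of a network. From then on we can reason about networks and ignore all
other cuts. We describe the paths of a network that must be reversed in a
particular order, and then those that also need an external edge. These are
combined into the reductions.

\subsection{Obstructions}

A vertex of degree $2k$ is both in-tight and out-tight in every
$k$-arc-connected orientation, so none of its arcs can be flipped. It is the
counterpart of an $ab$-fixed vertex in~\cite{Muhlenthaler:15}. To \emph{fix} an
arc from $u$ to $v$ means to replace it by a new vertex $w$, one arc from $u$ to
$w$, $k$ arcs from $w$ to $v$, and $k-1$ arcs from $v$ to $w$.

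\begin{proposition}\label{prop:fix}
  Let $k\geq1$ and let $D'$ arise from $D$ by fixing some arcs. Then $D'$ is
  $k$-arc-connected if and only if $D$ is, and no flip sequence that starts at
  $D'$ flips a new arc.
\end{proposition}
\begin{proof}
  Contracting each new vertex $w$ with its vertex $v$ turns $D'$ into $D$.
  Conversely, let $D$ be $k$-arc-connected and let $X$ be a non-empty proper
  vertex set of $D'$. If $X$ separates the old vertices, then each arc of $D$ that
  enters $X$ is either still present or replaced by its own path $u,w,v$, so
  $\rho(X)\geq k$. Otherwise $X$ or its complement consists of new vertices.
  These are pairwise non-adjacent, and each has $k$ entering and $k$ leaving arcs.
  This gives $\rho(X)\geq k$ and also the last statement.
\end{proof}

The recursion in~\cite[Lemma~1]{Muhlenthaler:15} cuts a trail into pieces and
finds an order in which the pieces can be reconfigured. The next lemma tells us
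when this step fails for orientations. Its proof is a standard uncrossing
argument, of the kind used in~\cite{Ito:23}.

\begin{lemma}\label{lemma:split}
  Let $P$ be a directed path in $D$ from $u$ to $v$ with at least two arcs, such
  that $D$ and $D\oplus P$ are $k$-arc-connected. Let $Q$ be the first arc of $P$,
  let $w$ be its head, and let $R$ be the rest of $P$. Then neither $D\oplus Q$ nor
  $D\oplus R$ is $k$-arc-connected if and only if there are an in-tight set $X$ and
  an out-tight set $Y$ that both contain $w$ and avoid $u$ and $v$. Any such sets
  satisfy $X\subseteq Y$ or $Y\subseteq X$.
\end{lemma}
\begin{proof}
  Reversing a path lowers $\rho(X)$ precisely if $X$ contains its last vertex but
  not its first, and then by one. So $D\oplus Q$ fails to be $k$-arc-connected if
  and only if some in-tight $X$ contains $w$ but not $u$. Passing to complements,
  $D\oplus R$ fails if and only if some out-tight $Y$ contains $w$ but not $v$. As
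  $D\oplus P$ is $k$-arc-connected, $v\notin X$ and $u\notin Y$. Counting arcs
  gives
  \[
    \rho(X)+\delta(Y)=\rho(X-Y)+\delta(Y-X)+d\bigl(X\cap Y,\;V-(X\cup Y)\bigr).
  \]
  The left side is $2k$, and $Q$ contributes to the last term. Hence $X-Y$ or
  $Y-X$ is empty.
\end{proof}

If $X=Y$ we have a cut with $2k$ edges, which are fixed forever. The new
obstruction is a strictly nested pair, and the smallest candidate is
$\{p\}\subset\{p,q\}$. We take this pair as our building block.

A \emph{network} is a graph whose vertices, called \emph{nodes}, carry rules. An
edge may have one \emph{loose} end that belongs to no node. A
\emph{configuration} is an orientation of the edges, and it is \emph{legal} if it
obeys all rules. A flip sequence of a network consists of legal configurations.
At an \emph{$(i,j)$-node} the incident edges are divided into \emph{inner} and
\emph{outer} ones, and the rule is:
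\begin{center}
  at least $i$ inner edges enter, and at least $j$ edges (inner or outer) leave.
\end{center}
The node is \emph{slack} if at least $i+1$ inner edges enter, at least $j+1$ edges
leave, and at least one outer edge leaves. The \emph{dual} of any of our notions
is obtained by exchanging ``enter'' and ``leave''. A network is
\emph{$k$-admissible} if each node is an $(i,j)$-node or a dual $(i,j)$-node with
$i+j\leq k$, and any $t\geq1$ nodes span at most $k(t-1)$ edges. For $k\geq2$ the
second condition holds if all degrees are at most three and there are no three
parallel edges, because $\lfloor3t/2\rfloor\leq2(t-1)$ for $t\geq3$.

Let $K\geq k+1$ be a constant. A \emph{bundle of width $\alpha$ from $x$ to $y$}
consists of $\alpha$ arcs from $x$ to $y$ and $K$ arcs from $y$ to $x$. Given a
configuration $C$ of a $k$-admissible network, we define a digraph $D(C)$. It has a
root $r$, to which all loose ends are attached. Each $(i,j)$-node becomes two
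vertices: $p$, which receives the inner edges, and $q$, which receives the outer
edges. We add a bundle of width $k-i$ from $q$ to $p$ and a bundle of width $k-j$
from $q$ to $r$. At a dual node all arcs of the two bundles are reversed. The
network edges are directed as in $C$.

\begin{lemma}\label{lemma:realize}
  $D(C)$ is $k$-arc-connected if and only if $C$ is legal. If every node is slack
  in $C$, then $D(C)$ is $(k+1)$-arc-connected.
\end{lemma}
\begin{proof}
  At an $(i,j)$-node, each of $\delta(\{p\})$, $\rho(\{q\})$ and $\rho(\{p,q\})$ is
  at least $K$, and
  \begin{align*}
    \rho(\{p\})&=k-i+\#\{\text{entering inner edges}\},\\
    \delta(\{p,q\})&=k-j+\#\{\text{leaving edges}\},\\
    \delta(\{q\})&=2k-i-j+\#\{\text{leaving outer edges}\}.
  \end{align*}
  Since $i+j\leq k$, all six values are at least $k$ if and only if the rule holds,
  and they are at least $k+1$ if the node is slack. Dual nodes are symmetric. In
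  particular, legality is necessary.

  Suppose that the six values are at least $\lambda\geq k$ at every node. Let
  $X\subseteq V-r$ have non-empty parts $X_1,\dots,X_t$ in $t\geq1$ nodes. Arcs
  between different parts are network edges, so
  \[
    \rho(X)\geq\rho(X_1)+\dots+\rho(X_t)-k(t-1)\geq\lambda t-k(t-1)\geq\lambda .
  \]
  The same bound holds for $\delta(X)$. Now take $\lambda=k$ or $\lambda=k+1$.
\end{proof}

If we fix all bundle arcs, the flip sequences of the resulting digraph are
exactly those of the network. Fixing creates cuts with $2k$ edges. We can avoid
these if the bundles need only survive for a limited time. Let $D_L(C)$ arise from
$D(C)$ by replacing each bundle by $L$ equally directed copies in series, using
$L-1$ new vertices.

\begin{lemma}\label{lemma:stretch}
  The underlying graph of $D_L(C)$ is $K$-edge-connected. If $D(C)$ is
  $\lambda$-arc-connected and $\lambda\leq K$, then so is $D_L(C)$. A flip sequence
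  of length less than $L$ that starts at $D_L(C)$ induces a flip sequence of the
  network, and each of its members can be contracted to $D(C')$, where $C'$ is the
  induced configuration.
\end{lemma}
\begin{proof}
  The bundles of $D_L(C)$ form a spanning tree in which each edge has multiplicity
  at least $K$. A set that separates the old vertices is entered by at least as
  many arcs as its restriction to $D(C)$, since the old bundle arcs have been
  replaced by arc-disjoint paths. A non-empty set of new vertices is entered and
  left by the $K$ arc-disjoint paths of any series that it meets. This proves the
  first two statements.

  A sequence of fewer than $L$ flips leaves one copy in each series untouched.
  Contracting all other copies turns each member into $D(C')$. This digraph is
  $k$-arc-connected, so $C'$ is legal by Lemma~\ref{lemma:realize}.
\end{proof}

\subsection{Internal Path Reconfiguration}

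An \emph{\OR{} node} is a dual $(0,1)$-node with two or three edges, all of them
outer. Its rule says that some edge enters. A \emph{selector} is a $(0,2)$-node with
three outer edges, so at most one edge enters. For the moment we also allow
\emph{\AND{} nodes}. They have one \emph{main} edge and two \emph{side} edges, and
their rule is that the main edge enters or both side edges enter. Hearn and
Demaine proved the following~\cite{Hearn:05,Hearn:09}.

\begin{proposition}\label{prop:ncl}
  Given two legal configurations of a planar network without loose ends that
  consists of \AND{} nodes and \OR{} nodes of degree three, it is PSPACE-complete to
  decide whether a flip sequence joins them.
\end{proposition}

A \emph{wire} is a path in a network such that the rule of each interior node
requires one of its two path edges to enter. Like a trail through tight vertices
in~\cite{Muhlenthaler:15}, a wire can be reversed in only one order.

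\begin{proposition}\label{prop:wire}
  In a legal configuration, all edges of a wire point towards one of its nodes,
  called the \emph{pivot}. All edges of a dual wire point away from a pivot. A flip
  moves the pivot by at most one position.
\end{proposition}
\begin{proof}
  On a wire no interior node is left by both path edges. So the edges that point
  forward precede those that point backward, and a flip changes their number by at
  most one. The dual case is symmetric.
\end{proof}

\begin{lemma}\label{lemma:subdivide}
  The answer to an instance of Proposition~\ref{prop:ncl} does not change if each
  edge is subdivided by \OR{} nodes of degree two, where in both given configurations
  the pieces inherit the direction of the edge.
\end{lemma}
\begin{proof}
  Each edge becomes a wire. A flip of the edge is simulated by moving the pivot
  from one end to the other. In the meantime the wire enters neither end. This is
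  legal, since each end does without the edge either before or after the flip.

  Conversely, given a flip sequence of the subdivided network, direct each old edge
  towards the end that its pivot has visited most recently. A wire enters an end
  only while the pivot is there, and the rules of \AND{} and \OR{} nodes are
  preserved when more edges enter. So we obtain legal configurations, and each step
  changes at most one edge.
\end{proof}

\subsection{External Path Reconfiguration}

A \emph{lock} is a $(1,1)$-node with two inner edges, its \emph{rails}, and one outer
edge, its \emph{key}. The key is \emph{open} if it leaves the lock, and otherwise it is
\emph{closed}. The rule says that some rail enters, and that both enter only if the
key is open. When a rail is flipped, the other rail must enter, so both enter either
before or after the flip. Hence
\begin{equation}\label{eq:lock}
  \text{a rail can be flipped only while the key is open.}
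\end{equation}
If exactly one rail enters, the lock does not restrict its key. The same statements
hold for a dual lock, whose key is open if it enters. A path along the rails of a lock
with closed key meets the obstruction of Lemma~\ref{lemma:split}, with $X=\{p\}$ and
$Y=\{p,q\}$. The key is the external edge that removes it.

We use locks to eliminate \AND{} nodes. Let $e_0$ be the main edge and $e_1,e_2$ the side
edges of such a node. We replace the node by three locks $M_0,M_1,M_2$, three dual locks
$L_0,L_1,L_2$ and a selector $T$, as in Figure~\ref{fig:and}:
\begin{itemize}
  \item $M_i$ has rails $e_i$, $g_i$ and key $c_i$, where $c_0=y_0$;
  \item $L_i$ has rails $y_i$, $y_{i+1}$ and key $g_i$;
  \item $T$ has edges $y_3$, $c_1$, $c_2$.
\end{itemize}
The edges $y_0,\dots,y_3$ form a dual wire $W=M_0,L_0,L_1,L_2,T$. We extend a legal
configuration $C$ to a configuration $C^*$ as follows. Each $g_i$ is directed so that
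exactly one rail enters $M_i$. The keys $c_1$ and $c_2$ are closed. The pivot of $W$ is $T$
if $e_0$ enters, and $M_0$ otherwise. Then every lock and dual lock has exactly one
entering rail and two edges leave $T$, so $C^*$ is legal.

\begin{figure}
\begin{center}
\begin{tikzpicture}[n/.style={draw,circle,inner sep=1pt,minimum size=7.5mm}]
  \node[n] (M0) at (0,0) {$M_0$};
  \node[n] (L0) at (2,0) {$L_0$};
  \node[n] (L1) at (4,0) {$L_1$};
  \node[n] (L2) at (6,0) {$L_2$};
  \node[n] (T) at (8,0) {$T$};
  \node[n] (M1) at (6,1.5) {$M_1$};
  \node[n] (M2) at (7,-1.4) {$M_2$};
  \draw[very thick] (M0) -- node[above] {$y_0$} (L0);
  \draw[very thick] (L0) -- node[above] {$y_1$} (L1);
  \draw[very thick] (L1) -- node[below] {$y_2$} (L2);
  \draw[very thick] (L2) -- node[above] {$y_3$} (T);
  \draw (M0) to[bend right=50] node[below] {$g_0$} (L0);
  \draw (L1) -- node[above left] {$g_1$} (M1);
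  \draw (M1) -- node[above right] {$c_1$} (T);
  \draw (L2) -- node[below left] {$g_2$} (M2);
  \draw (M2) -- node[below right] {$c_2$} (T);
  \draw[dashed] (M0) -- node[above] {$e_0$} (-1.5,0);
  \draw[dashed] (M1) -- node[right] {$e_1$} (6,2.7);
  \draw[dashed] (M2) -- node[right] {$e_2$} (7,-2.6);
\end{tikzpicture}
\end{center}
\caption{The replacement of an \AND{} node. The dual wire $W$ is drawn bold. The node $T$
and all keys lie on the outer boundary.\label{fig:and}}
\end{figure}

\begin{lemma}\label{lemma:and}
  Replace all \AND{} nodes of a network in this way, and let $C$ be a legal
  configuration of the old network.
  \begin{enumerate}
    \item Each flip sequence that starts at $C^*$ induces a flip sequence of the old
      network.
    \item If $C'$ is legal and differs from $C$ in one edge, then a flip sequence of
      length at most $11$ joins $C^*$ and $C'^*$.
  \end{enumerate}
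\end{lemma}
\begin{proof}
  Consider one replaced node. The key $c_0$ is open only if the pivot of $W$ is $M_0$. If
  $c_1$ or $c_2$ is open, it enters $T$, so $y_3$ leaves $T$ and the pivot is $T$.
  By~\eqref{eq:lock}, the edge $e_0$ can therefore be flipped only while the pivot is $M_0$,
  and $e_1,e_2$ only while it is $T$. Moreover, if the pivot is $L_i$, then both rails leave
  $L_i$. In that case $g_i$ enters $L_i$ and leaves $M_i$, so $e_i$ enters $M_i$.

  We claim that the following hold throughout a flip sequence that starts at $C^*$, where
  left and right refer to Figure~\ref{fig:and}.
  \begin{itemize}
    \item If the pivot is $L_0$ or lies to the right of it, then $e_0$ enters $M_0$.
    \item For $i=1,2$, if the pivot is $L_i$ or lies to the left of it, then $e_i$ enters $M_i$.
  \end{itemize}
  Both statements hold in $C^*$. By Proposition~\ref{prop:wire}, the pivot can move into the
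  range of positions named for $e_i$ only by stepping onto $L_i$, and then $e_i$ enters.
  While the pivot stays in this range, $e_i$ cannot be flipped. This proves the claim. Now
  if $e_0$ leaves, the pivot is $M_0$, and so $e_1$ and $e_2$ enter. This is the rule of the
  \AND{} node, and the first statement follows.

  For the second statement, let $C$ and $C'$ differ in the edge $e$. At each replaced end
  of $e$ we describe a state of the new edges that is legal for both directions of $e$, and
  that can be reached from both $C^*$ and $C'^*$ by flipping new edges only.

  If $e=e_i$ with $i\in\{1,2\}$, then $e_0$ enters in both configurations and the pivot is $T$.
  We open $c_i$ and then, if necessary, flip $g_i$ so that it enters $M_i$. The latter does
  not affect the rule of $L_i$, which is not the pivot. This takes one flip from one of the
  two configurations and two from the other.

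  If $e=e_0$, then $e_1$ and $e_2$ enter in both configurations. Start from the one in which
  $e_0$ enters. All three keys $g_i$ are open and $c_1,c_2$ leave $T$, so four flips move the
  pivot from $T$ to $M_0$. Now $c_0$ is open, and we flip $g_0$ so that it enters $M_0$. The new
  edges are then directed as in the other configuration.

  We bring each replaced end of $e$ into the described state, flip $e$, and proceed to
  $C'^*$. This takes at most $5+5+1$ flips.
\end{proof}

Keys can be nested to any depth, and this makes flip sequences long.

\begin{lemma}\label{lemma:long}
  For each $h\geq1$ there is a $2$-admissible network with $6h$ nodes and two configurations
  that are joined by a flip sequence, but by none of length less than $2^{h-1}$.
\end{lemma}
\begin{proof}
  For $1\leq i\leq h$ take a path $W_i=T_i,A_i,O_i,B_i,O_i',A_i',B_{i+1}$. For odd $i$, the
  nodes $A_i,B_i,A_i'$ are locks with rails on $W_i$, the nodes $O_i,O_i'$ are \OR{} nodes of
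  degree two, and $T_i$ is a dual selector. For even $i$ we take the duals of these six nodes.
  The last edge of $W_i$ is the key of $B_{i+1}$, and the two remaining edges at $T_i$ are the
  keys of $A_{i+1}$ and $A'_{i+1}$. Ends that would lie on level $0$ or $h+1$ are loose.

  Each $W_i$ is a wire or a dual wire. The key of $A_{i+1}$ or $A'_{i+1}$ can be open only if the
  pivot of $W_i$ is at its first end, and the key of $B_{i+1}$ is open exactly if it is at its
  last end. Whenever the pivot of $W_{i+1}$ travels from one end to the other, it visits
  $A_{i+1},B_{i+1},A'_{i+1}$ in this or the opposite order, and each visit needs an open key. In
  the meantime the pivot of $W_i$ makes at least two such journeys. So one journey on $W_h$
  takes at least $2^{h-1}$ flips.

  It remains to show that this journey is possible. Call a configuration \emph{quiet} if no
  pivot is at an interior lock or dual lock of its wire, and at each $T_i$ the two edges outside
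  $W_i$ satisfy the rule of $T_i$ by themselves. Start in a quiet configuration with each pivot at
  $T_i$. By induction on $i$, we can move the pivot of $W_i$ to either end, without moving the
  higher pivots, and finish in a quiet configuration. Indeed, to pass one of $A_i,B_i,A_i'$, we
  first bring the pivot of $W_{i-1}$, if $i>1$, to the required end. We then open the key if it is
  closed, flip both rails, and close the key again if it is an edge at $T_{i-1}$. By quietness,
  $T_i$ and $B_{i+1}$ do not restrict the first and last edges of $W_i$.
\end{proof}

The last two lemmas provide networks in which a goal is reached either quickly or not at all.
The first uses the encoding of formulas by \AND{} and \OR{} nodes from~\cite{Hearn:05}.

\begin{lemma}\label{lemma:formula}
  From a CNF formula $\varphi$ of size $s$ we can construct in polynomial time a $2$-admissible
  network of size $O(s)$ with a legal configuration and two loose \emph{signal} edges that enter
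  their nodes. If $\varphi$ is satisfiable, then $O(s)$ flips make both signals leave. Otherwise
  no flip sequence flips a signal.
\end{lemma}
\begin{proof}
  Write $\varphi$ as a monotone circuit in the literals, built from conjunctions and disjunctions
  with two inputs and splitters with two outputs. Each literal first enters a splitter, the
  result is split into the two signals, and unused outputs are left loose. A disjunction becomes
  an \OR{} node. A conjunction becomes an \AND{} node whose main edge is the output, and a splitter
  becomes an \AND{} node whose main edge is the input. For each variable $x$, the inputs $x$ and
  $\neg x$ are joined into one edge, and we regard the literal to whose splitter it points as true.
  Any other edge is \emph{active} if it points in the direction of the computation. Initially no
  edge is active, which is legal for all directions of the variable edges.

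  By induction along the circuit, an edge that is active in a legal configuration has the value
  true. So a signal can leave only if $\varphi$ is satisfiable. In that case we direct the variable
  edges according to a satisfying assignment and activate the true edges in topological order.
  Finally we replace the \AND{} nodes and apply Lemma~\ref{lemma:and}. The result has maximum
  degree three and no three parallel edges.
\end{proof}

\begin{lemma}\label{lemma:relay}
  From $\varphi$ we can construct in polynomial time a $3$-admissible network of size $O(s)$ with a
  legal configuration and a $(1,2)$-node that has exactly one entering inner edge. If $\varphi$ is
  satisfiable, then $O(s)$ flips make all nodes slack. Otherwise no flip sequence flips an edge at
  that node.
\end{lemma}
\begin{proof}
  A \emph{relay} is a $(1,2)$-node with five edges. Its two outer edges are the \emph{inputs}, and
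  they initially enter. Its inner edges are two \emph{forward} edges, which initially leave, and one
  \emph{output}, which initially enters. Both parts of the rule then hold with equality, so the first
  edge to be flipped at a relay must be an input. On the other hand, we may flip the two inputs, then
  the two forward edges, and then the output. Afterwards the relay is slack. In a \emph{chain} of
  relays the forward edges of each relay are the inputs of the next, and those of the last are loose.

  Call the network of Lemma~\ref{lemma:formula} the \emph{base}. We add a chain of dual relays,
  whose first inputs are the two signals. We also add a chain of relays, whose first inputs are the
  outputs of two of the dual relays. The chains are just long enough to supply the following edges.
  Each $(i,j)$-node of the base becomes an $(i,j+1)$-node. It receives the output of a relay as a new
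  inner edge and the outputs of two dual relays as new outer edges. The dual nodes of the base are
  treated dually. At an $(i,j)$-node of the base, the new inner edge initially leaves and the new outer
  edges enter. As long as this remains so, the new rule is equivalent to the old one. If the old edges
  obey the old rule, we may flip the two new outer edges and then the new inner edge, and this makes the
  node slack.

  At every node the two parameters sum to at most three. List the base nodes first, then the dual relays,
  and then the relays, each chain in its order. Every added node has at most three edges to earlier
  nodes. So any $t$ nodes span at most $3(t-1)$ edges, and the network is $3$-admissible. The node in the
  statement is any relay.

  Let $\varphi$ be satisfiable. We make both signals leave the base and flip the forward edges of the
  dual chain in order. Next we flip the first two inputs of the other chain, and its forward edges in
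  order. Then we flip all new outer edges of base nodes, and finally all their new inner edges. All these
  flips are legal at both ends, and every node is now slack.

  Let $\varphi$ be unsatisfiable, and consider the first flip of an edge at an added node. It is not an
  inner edge of a relay or dual relay, so it must be a signal. But up to and including this flip the base
  obeys its old rules, which contradicts Lemma~\ref{lemma:formula}.
\end{proof}

\subsection{Reconfiguring $k$-Arc-connected Orientations}

We can now prove the main theorem, in a stronger form. The degree in it is best possible, since no arc of
a $2k$-regular graph can be flipped.

\begin{theorem}\label{thm:pspace}
  \orconn{} is PSPACE-complete for every fixed $k\geq2$. This holds even for planar $(2k+1)$-regular
  graphs, and also for simple $(2k+1)$-regular graphs.
\end{theorem}
\begin{proof}
  A flip sequence can be guessed and checked one step at a time, so the problem is in PSPACE by Savitch's
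  theorem. For hardness, take an instance of Proposition~\ref{prop:ncl} with a plane network $N_0$.
  Subdivide each edge by four \OR{} nodes and replace the \AND{} nodes. By Lemmas~\ref{lemma:subdivide}
  and~\ref{lemma:and} we obtain an equivalent instance $C,C'$ on a network $N$. This network has maximum
  degree three and no three parallel edges, so it is $k$-admissible. Fix all bundle arcs of $D(C)$ and
  $D(C')$. By Proposition~\ref{prop:fix} and Lemma~\ref{lemma:realize}, the result is an equivalent instance
  of \orconn. It remains to obtain the additional properties.

  \paragraph{Planarity.}
  Draw $N$ by inserting Figure~\ref{fig:and}, or its mirror image, at each \AND{} node. At a lock or dual
  lock, put $p$ in the place of the node and put $q$ next to it on the key. At any other node, put $q$ in its
  place and attach $p$ as a pendant vertex. Now every vertex $q$ borders a face of $N_0$.

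  Before fixing any arcs, we replace $r$ by one root in each face of $N_0$. The arcs between a vertex $q$ and
  $r$ are attached to the root of a face that $q$ borders, with one exception. Each of the four nodes that
  subdivide an edge of $N_0$ has $k-1$ arcs from $r$ and $K$ arcs to $r$. For two of these nodes the former
  arcs come from the root on the left of the edge and the latter go to the root on its right. For the other
  two the sides are exchanged. The resulting digraph is planar.

  A vertex set that separates the roots separates the roots of two adjacent faces, and is therefore entered
  by at least $2(k-1)\geq k$ bundle arcs. All other cuts correspond to the cuts of $D(C)$. So the new digraph
  is $k$-arc-connected for exactly the same configurations. Fixing its bundle arcs preserves planarity.

  \paragraph{Regularity.}
  Replace each vertex $v$, of degree $d\geq2k$, by a $k$-arc-connected digraph $R_v$, and attach the edges of
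  $v$ to distinct vertices of $R_v$. This does not change the answer. Indeed, a new cut either splits some $R_v$
  or is an old cut, so old flip sequences remain valid. New flip sequences become old ones when each $R_v$ is
  contracted.

  If $R_v$ is a directed cycle of length $d$ with $k$ copies of each arc, and the edges are attached in their
  cyclic order, we obtain a planar $(2k+1)$-regular graph. To obtain a simple graph, let $R_v$ have the integers
  modulo $d+2k+2$ as vertices, with arcs from each $x$ to $x+1,\dots,x+k$. This is an Eulerian orientation of a
  $2k$-connected graph~\cite{Harary:62}, and hence it is $k$-arc-connected. Add an arc from $x$ to $x+k+1$ for
  $1\leq x\leq k+1$, and attach the edges of $v$ to the remaining $d$ vertices.
\end{proof}

Next we require in addition that $a(v)\leq\rho(\{v\})\leq b(v)$ for all vertices $v$ and all orientations of the
sequence, where the bounds $a$ and $b$ are part of the input. Degree bounds alone are tractable, and so is strong
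connectivity alone, but their combination is not.

\begin{theorem}\label{thm:bounds}
  With in-degree bounds, \orconn{} is in P for $k=0$ and PSPACE-complete for every fixed $k\geq1$.
\end{theorem}
\begin{proof}
  Membership in PSPACE follows as before, and Theorem~\ref{thm:pspace} covers $k\geq2$.

  \paragraph{Case $k=0$.}
  This follows from the theorem of~\cite{Muhlenthaler:15}. It decides in polynomial time whether two
  degree-constrained subgraphs with $m$ edges are linked by single additions and removals that respect the degree
  bounds and keep at least $m-1$ edges. Apply it to the vertex--edge incidence graph of $G$, with $m=|E(G)|$, with
  bounds $a,b$ at the vertices of $G$, and with bounds $0,1$ at its edges. An orientation corresponds to the subgraph
  that joins each edge to its head. Each removal must be followed by an addition at the same edge of $G$. The pairs of
  steps that change the subgraph are precisely the flips that respect the bounds.

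  \paragraph{Case $k=1$.}
  We realize the network $N$ of the previous proof in a different way. An \OR{} node or selector becomes a vertex with
  one arc from and one arc to the root $r$, and its rule is expressed by the degree bounds. A lock becomes two vertices,
  $p$ with the rails and $q$ with the key. We add arcs from $p$ to $q$, from $q$ to $p$ and from $r$ to $q$, and we set
  $a(p)=2$. For a dual lock we reverse these arcs and set $b(p)=2$ instead. All other bounds are trivial. We fix the
  added arcs, which for $k=1$ means subdividing them.

  The bound at $p$ expresses the first half of the rule of a lock, and strong connectivity applied to $\{p,q\}$ implies
  the second half. Conversely, consider a legal configuration before the arcs are fixed. A non-empty set
  $X\subseteq V-r$ that no added arc enters is a union of $t\geq1$ dual locks. Each of them has an entering edge. The dual
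  locks induce a forest in $N$, so at most $t-1$ of these edges lie within $X$, and $\rho(X)\geq1$. The locks induce a
  forest as well, so $\delta(X)\geq1$ follows in the same way. Hence the feasible orientations are exactly the legal
  configurations.
\end{proof}

Finally we turn to graphs in which, by~\cite{Ito:23}, the desired flip sequences always exist and have polynomial length.

\begin{theorem}\label{thm:approx}
  Fix $k$, an integer $c\geq2k+2$ and $\varepsilon>0$. On $c$-edge-connected graphs with $n$ vertices it is NP-hard to
  approximate within a factor $n^{1-\varepsilon}$ the minimum length of a flip sequence
  \begin{enumerate}
    \item between two given $k$-arc-connected orientations, if $k\geq2$;
    \item from a given orientation of arc-connectivity $k$ to some $(k+1)$-arc-connected orientation, if $k\geq3$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We may assume $\varepsilon<1$. Let $\varphi$ be a CNF formula of size $s$. Put $K=c$ and $L=s^{\gamma}$, where
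  $\gamma>2/\varepsilon$ is a fixed integer. In both parts we construct an instance with $n=O(sL)$ vertices whose optimum
  is $O(s)$ if $\varphi$ is satisfiable and at least $L$ otherwise. This suffices, since $s\cdot n^{1-\varepsilon}=o(L)$.
  The graphs are $c$-edge-connected by Lemma~\ref{lemma:stretch}.

  \paragraph{Part 1.}
  Take the network of Lemma~\ref{lemma:formula}, and make one signal the key of a new dual lock with two loose rails. The
  network remains $2$-admissible. Let $C$ be the initial configuration, with one of these rails entering and the other
  leaving, and let $C'$ arise from $C$ by reversing both. The instance consists of $D_L(C)$ and $D_L(C')$.

  If $\varphi$ is satisfiable, we open the key by $O(s)$ flips, flip the entering rail and then the other one, and undo the
  flips that opened the key. By Lemmas~\ref{lemma:realize} and~\ref{lemma:stretch} this gives a flip sequence from $D_L(C)$
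  to $D_L(C')$. If $\varphi$ is unsatisfiable, the key never opens, so by~\eqref{eq:lock} no flip sequence joins $C$ and $C'$.
  By Lemma~\ref{lemma:stretch}, at least $L$ flips are needed.

  \paragraph{Part 2.}
  Let $C$ be the configuration of Lemma~\ref{lemma:relay}. Its network is $k$-admissible because $k\geq3$. The instance is
  $D_L(C)$. The vertex $p$ of the distinguished $(1,2)$-node has $\rho(\{p\})=k$, so the arc-connectivity is exactly $k$.

  If $\varphi$ is satisfiable, then $O(s)$ flips make all nodes slack, and the resulting orientation is $(k+1)$-arc-connected by
  Lemmas~\ref{lemma:realize} and~\ref{lemma:stretch}. If $\varphi$ is unsatisfiable, then each orientation reached by fewer than
  $L$ flips contracts to some $D(C')$, where $C'$ is reachable from $C$. In $D(C')$ we still have $\rho(\{p\})=k$, so the
  orientation is not $(k+1)$-arc-connected.
\end{proof}

For fixed $k$, the digraph obtained from a network by fixing the bundle arcs has size linear in that of the network.
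Lemma~\ref{lemma:long} therefore gives a lower bound that needs no complexity assumption: for every $k\geq2$ there are positive
instances of \orconn{} with $n$ vertices in which every flip sequence between the two orientations has length $2^{\Omega(n)}$.

\end{document}
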